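\documentclass[10pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\def\SO{\operatorname{SO}}
\def\SL{\operatorname{SL}}
\def\Mat{\operatorname{Mat}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Soc{\operatorname{Soc}}
\def\Rel{\operatorname{Rel}}
\def\im{\operatorname{im}}
\def\K{\Bbbk}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\m{\mathfrak m}
\def\so{\mathfrak{so}}
\def\eps{\varepsilon}
\begin{document}
\title[Maximal commutative subalgebras]{The least dimension of a maximal commutative matrix algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$ we find the least dimension of a maximal commutative algebra of $n\times n$ matrices over an algebraically closed field. It equals $n$ exactly when $n\le 13$ and grows as $3n^{2/3}+O(1)$. This also gives the least dimension of a maximal commutative unipotent subgroup of $\SL(n)$.
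\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is maximal (with respect to inclusion) commutative subalgebras of $\Mat_n(\K)$ and maximal commutative unipotent subgroups of $\SL(n)$, where $\K$ is an algebraically closed field. By a theorem of B.~Hassett and Yu.~Tschinkel \cite{H-T}, actions of the group $\mathbb G_a^{n-1}$ on the complex projective space $\P^{n-1}$ with an open orbit come from regular representations of local algebras of dimension $n$. E.~Sharoyko \cite[Section~6]{Sh} observed that every such action gives a maximal commutative unipotent subgroup of $\SL(n)$, and asked whether all maximal ones of dimension $n-1$ arise in this way. Behind this question stands a classical problem: once the open orbit is dropped, how far can the dimension of a maximal commutative subalgebra of $\Mat_n(\K)$ be from $n$? The largest dimension is $\lfloor n^2/4\rfloor+1$ by I.~Schur's theorem \cite{Sch}. We determine the least dimension, which we denote by $d(n)$.

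The question goes back to M.~Gerstenhaber \cite{Ge}, and the expected answer was $d(n)=n$. This was disproved by R.~Courter \cite{Co}, who found a maximal commutative subalgebra of dimension $13$ in $\Mat_{14}(\K)$. W.~Gustafson \cite{Gu} gave a lower bound of order $n^{2/3}$, and T.~Laffey \cite{La} proved that $d(n)>(2n)^{2/3}-1$. For algebras whose radical has cube zero Laffey obtained the stronger bound $\lfloor 3n^{2/3}-4\rfloor$ and showed that it is attained for infinitely many $n$. Recently M.~Nowak-K\k{e}pczyk proved that $d(6)=6$ \cite{N1} and constructed new cases of equality in Laffey's bound \cite{N2}. As far as we know, even the asymptotic value of $d(n)/n^{2/3}$ was not known.

The answer is as follows. For all positive integers $t_1\le t_2\le t_3\le t_1+1$ mark the point
\begin{equation}\label{points}
(t_1t_2t_3+t_1+t_2+t_3,\ \ t_1t_2+t_2t_3+t_3t_1+1).
\end{equation}
These points are $(4,4)$, $(6,6)$, $(9,9)$, $(14,13)$, $(19,17)$, $(26,22)$, $(36,28)$, and so on. Let $G$ be the function whose graph is the broken line joining the origin and the marked points in this order. We prove that
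$$d(n)=\lceil G(n)\rceil\quad\text{for all } n$$
(Theorem~\ref{main}). In particular, there is no example like Courter's with smaller matrices. The characteristic of $\K$ is arbitrary.

The lower bound is proved in Section 3. It extends Laffey's inequality to algebras with an arbitrary radical. Sections 4 and 5 contain the constructions. We use the three-step algebras of Courter and Laffey; the word ``brick'' and the idea of stacking bricks are taken from \cite{N2}. To reach every $n$ we show that a suitable stack can be deformed so that the matrices become larger while the dimension of the algebra stays the same. The main theorem is proved in Section~6.

The last section returns to group actions. We answer the question of \cite{Sh}: up to duality, all maximal commutative unipotent subgroups of dimension $n-1$ in $\SL(n)$ have an open orbit if and only if $n\le 8$. We also show that in the automorphism group of a quadric such subgroups can be much smaller than in $\SL(n)$. The exact minimum for quadrics is not found here.

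\section{Local algebras and unipotent subgroups}

Here we recall some standard facts, cf.\ \cite{S-T}. Let $V$ be a space of dimension $n$. A commutative subalgebra $A\subset\End(V)$ is maximal if and only if it coincides with its centralizer $\End_A(V)$. The decomposition of such an algebra into local algebras $A_j$ gives a decomposition $V=\bigoplus V_j$, and $A_j$ is a maximal commutative subalgebra of $\End(V_j)$.

Suppose that $A=\K\oplus\m$ is local with maximal ideal $\m$. Put $\Soc V=\{v\in V:\m v=0\}$ and
$$r=\dim V/\m V,\qquad s=\dim\Soc V.$$
Then $r$ and $s$ are the minimal numbers of generators of the $A$-modules $V$ and $V^*$.

\begin{lemma}\label{groups}
The maximal commutative unipotent subgroups of $\SL(V)$ are exactly the groups $1+\m$, where $\K\oplus\m$ is a local maximal commutative subalgebra of $\End(V)$. The group $1+\m$ has an open orbit on $\P(V)$ (resp., on $\P(V^*)$) if and only if $r=1$ (resp., $s=1$).
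\end{lemma}

\begin{proof}
A commutative unipotent group $H$ spans a local algebra $A=\K\oplus\m$, and $H\subset 1+\m$. If $H$ is maximal, then $H=1+\m$ and all nilpotent elements of $\End_A(V)$ lie in $\m$. Suppose that $V=V_1\oplus V_2$ with nonzero submodules $V_i$. A nonzero map $V_1/\m V_1\to\Soc V_2$ defines a nilpotent element of $\End_A(V)$. It does not commute with the projection to $V_1$, so it cannot lie in $\m$. This contradiction shows that the semisimple elements of $\End_A(V)$ are scalar, and $\End_A(V)=A$ by the Jordan decomposition. The converse is clear.

If $V=Av$, then the orbit of $\langle v\rangle$ is $\P(V)\setminus\P(\m V)$. Conversely, an open orbit spans $V$, so its points are represented by cyclic vectors. The same applies to $V^*$.
\end{proof}

If $r=1$, then $V\cong A$ and $\dim A=n$. This is the case described by the Hassett--Tschinkel correspondence.

\section{The lower bound}

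For positive integers $r,s$ put
$$g_n(r,s)=\frac{(r+s)n+(r^2-1)(s^2-1)}{rs+1}.$$
We shall also use two other forms of this expression:
\begin{align}
g_n(r,s)&=rs+1+\frac{(r+s)(n-r-s)}{rs+1},\label{form1}\\
g_n(r,s)&=n+\frac{(r-1)(s-1)\bigl((r+1)(s+1)-n\bigr)}{rs+1}.\label{form2}
\end{align}

\begin{theorem}\label{ineq}
Let $A\subset\End(V)$ be a local maximal commutative subalgebra, and let $n,r,s$ be as in Section~2. Then $\dim A\ge g_n(r,s)$.
\end{theorem}

\begin{proof}
For $n=1$ both sides equal $1$. Let $n\ge2$, so that $\m\ne0$. As in \cite{Gu}, consider the space
$$I=\{f\in\End(V): f(\m V)=0,\ f(V)\subset\Soc V\}$$
of dimension $rs$. Since $I\m=\m I=0$, it centralizes $A$. Hence it is an ideal of $A$ contained in $\m$. Put
$$R=A/I,\qquad P=V/\Soc V,\qquad Q=\m V.$$
Both $P$ and $Q$ are $R$-modules, of dimensions $n-s$ and $n-r$. The module $P$ is generated by $r$ elements and $Q^*$ is generated by $s$ elements. Choose a surjection $R^r\to P$ and an embedding $Q\subset (R^*)^s$. Inside the space $\Hom_R(R^r,(R^*)^s)$, which has dimension $rs\dim R$, we have
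$$\Hom_R(P,Q)=\Hom_R(P,(R^*)^s)\cap\Hom_R(R^r,Q).$$
Since $\Hom_R(P,R^*)\cong P^*$, the subspaces on the right have dimensions $s(n-s)$ and $r(n-r)$. On the other hand, $\Hom_R(P,Q)$ is a subspace of $\End_A(V)=A$ consisting of noninvertible operators, so it lies in $\m$. Therefore
$$\dim A-1\ \ge\ s(n-s)+r(n-r)-rs(\dim A-rs).$$
This is the required inequality.
\end{proof}

\begin{lemma}\label{envelope}
For all $n\ge0$ we have $G(n)=\min_{r,s}g_n(r,s)$. If $n\le 9$, then $G(n)=n$. If $n\ge9$, then $G(n)=g_n(r,s)$ for a pair $(r,s)$ such that $r\ge2$ and the number $b=n-r-s$ satisfies one of the conditions
\begin{equation}\label{range}
s=r,\quad b\ge(r-1)(rs+1);\qquad\text{or}\qquad s=r+1,\quad b\ge r(rs+1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{form1}, the point \eqref{points} given by a triple $\{r,s,t\}$ lies on the graph of $n\mapsto g_n(r,s)$ and has $b=t(rs+1)$. Thus $G(n)=g_n(r,r)$ between the triples $\{r,r,r-1\}$ and $\{r,r,r+1\}$, and $G(n)=g_n(r,r+1)$ between the triples $\{r,r+1,r\}$ and $\{r,r+1,r+1\}$. For $r\ge2$ these segments cover all $n\ge9$. For $n\le9$ we have $G(n)=n=g_n(1,1)$.

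It remains to show that $g_n(r,s)\ge G(n)$ for all $r,s$. The left side is an affine function of $n$, nonnegative at $n=0$. So it is enough to consider a marked point $(n,G(n))$. Put $f(x)=(x-t_1)(x-t_2)(x-t_3)$. If $r=1$ or $s=1$, then $g_n(r,s)-G(n)=n-G(n)=-f(1)\ge0$. Let $r,s\ge2$ and $h(x)=f(x)/(x^2-1)$. Expanding both sides, one checks that
$$(rs+1)\bigl(g_n(r,s)-G(n)\bigr)=(r^2-1)(s^2-1)\,\frac{h(s)-h(r)}{s-r},$$
where the last fraction means $h'(r)$ if $s=r$. On $(1,t_1]$ the function $h$ is nonpositive and $|h|$ decreases. For $x\ge t_3$, $x>1$, it is the product of the nonnegative nondecreasing functions $\frac{x-t_1}{x-1}$, $\frac{x-t_2}{x+1}$ and $x-t_3$. Every integer $x\ge2$ lies in one of these two intervals, since $t_3\le t_1+1$. Hence the fraction is nonnegative.
\end{proof}

\begin{cor}\label{lower}
Every maximal commutative subalgebra of $\Mat_n(\K)$ has dimension at least $G(n)$.
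\end{cor}

\begin{proof}
The functions $g_n(r,s)/n$ are nonincreasing in $n$, and so is $G(n)/n$. Let $A_j$ be the local factors of our algebra and $n_j=\dim V_j$. By Theorem~\ref{ineq},
$$\sum\dim A_j\ge\sum G(n_j)\ge\sum n_j\frac{G(n)}{n}=G(n).\qedhere$$
\end{proof}

{\bf Remark 1.} Centralizers commute with extension of scalars. Hence Corollary~\ref{lower} holds over an arbitrary field.

\section{Bricks}

Fix spaces $U$ and $W$ of dimensions $r,s\ge1$ and put $Z=\Hom(U,W)$, so that $Z^*=U\otimes W^*$. For any space $B$ consider the space
$$N(B)=\Hom(U,B)\oplus\Hom(B,W)$$
with the alternating $Z$-valued form
$$\omega\bigl((x,y),(x',y')\bigr)=yx'-y'x.$$
By $E^\perp$ we denote the orthogonal complement of a subspace $E\subset N(B)$ with respect to $\omega$. We say that $E$ is a {\it brick of type} $(b,e)$ if $\dim B=b$, $\dim E=e$, $E^\perp=E$, and the projection $E\to\Hom(U,B)$ is injective. The space $N(B_1\oplus B_2)$ is the orthogonal sum of $N(B_1)$ and $N(B_2)$. So a direct sum of bricks is a brick, and the types add up.

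\begin{lemma}\label{algebra}
If there is a brick of type $(b,e)$, then $\Mat_{r+b+s}(\K)$ contains a local maximal commutative subalgebra of dimension $rs+1+e$ with $\m^3=0$.
\end{lemma}

\begin{proof}
Regard $N(B)$, $Z$ and $\End(B)$ as spaces of block matrices acting on $V=U\oplus B\oplus W$. Then $\omega$ is the commutator, and $A=\K\oplus E\oplus Z$ is a commutative local algebra with $\m^3=0$.

Let $f$ centralize $A$. It commutes with all operators of rank one in $Z$, so after subtracting a scalar we have $f(W)=0$ and $f(V)\subset B\oplus W$. Write $f=h+z+\zeta$ with $h\in\End(B)$, $z\in N(B)$, $\zeta\in Z$. Commutation with $v=(x,y)\in E$ gives $\omega(z,v)=0$ and $hx=0$. Hence $z\in E$. The images of the maps $x$ span $B$, since otherwise $E^\perp=E$ would contain a nonzero element $(0,y')$. Hence $h=0$ and $f\in A$.
\end{proof}

Suppose that $E\subset E^\perp$. The map
$$\theta:N(B)\to\Hom(E,Z),\qquad z\mapsto\omega(z,\cdot),$$
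has kernel $E^\perp$. The annihilator of its image is a subspace $\Rel(E)\subset E\otimes U\otimes W^*$, whose elements we call {\it relations}. Counting dimensions, we get
\begin{equation}\label{defect}
\dim\Rel(E)=\delta(b,e)+\dim E^\perp/E,\qquad\text{where }\ \delta(b,e)=e(rs+1)-b(r+s).
\end{equation}
Let $K$ and $L$ be the kernels of the natural maps $E\otimes U\to B$ and $E\otimes W^*\to B^*$. Taking $z$ first in $\Hom(B,W)$ and then in $\Hom(U,B)$, we see that
\begin{equation}\label{rel}
\Rel(E)=(K\otimes W^*)\cap(U\otimes L).
\end{equation}
Here and below tensor factors are reordered when necessary. The space of relations of a direct sum is the direct sum of the spaces of relations.

\begin{example}[the unit brick]\label{unit}
Let $B=\K$, and let $E$ be spanned by a pair $(x,y)$ with $x\ne0$, $y\ne0$. The equality $yx'=y'x$ implies that $(x',y')\in E$. So $E$ is a brick of type $(1,1)$.
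\end{example}

\begin{example}[the tensor brick]\label{tensor}
Let $B=\K\oplus(U\otimes W)$ and $E=U^*\oplus W$, where $(\alpha,w)\in E$ is identified with the pair
$$x(u)=(\alpha(u),u\otimes w),\qquad y(t,\tau)=tw+(\alpha\otimes1)\tau.$$
The product $yx'$ sends $u$ to $\alpha'(u)w+\alpha(u)w'$, so $E\subset E^\perp$. Let $(x',y')\in E^\perp$. Subtracting an element of $E$, we may assume that $x'(U)\subset U\otimes W$ and $y'(\K)=0$. Orthogonality to all $(\alpha,0)$ gives $x'=0$, and orthogonality to all $(0,w)$ gives $y'=0$. So $E$ is a brick of type $(rs+1,r+s)$, and $\delta=0$. The space $L$ is the kernel of the trace on $W\otimes W^*$. Thus for a subspace $Y\subset W$ of dimension $q$ with annihilator $Y^\circ\subset W^*$ we have
\begin{equation}\label{Ltensor}
\dim L=s^2-1,\qquad \dim L\cap(E\otimes Y^\circ)\le s(s-q).
\end{equation}
For $r=s=2$ the sum of two such bricks gives Courter's algebra.
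\end{example}

\begin{example}[the polynomial brick]\label{poly}
Let $s\ge3$ and $r=s-2$. Denote by $S_j$ the space of polynomials in $X$ of degree at most $j$. Let $U=S_{s-3}$, $B=S_{s-2}$, $W=S_{s-1}$, and let $E=S_1$ act by multiplication. If $(x',y')\in E^\perp$, then $y'(u)=x'(u)$ and $y'(Xu)=Xx'(u)$ for all $u\in U$. Hence $x'$ and $y'$ are multiplications by $y'(1)$, and this polynomial has degree at most $1$. So $E$ is a brick of type $(s-1,2)$, and again $\delta=0$.

The space $L$ has dimension $s+1$. It consists of the tensors $1\otimes\eta(X\,\cdot)-X\otimes\eta|_W$ with $\eta\in S_s^*$. Such a tensor lies in $E\otimes Y^\circ$ if and only if $\eta$ vanishes on $Y+XY$. Therefore
\begin{equation}\label{Lpoly}
\dim L\cap(E\otimes Y^\circ)\le s-q\qquad\text{if }\ \dim Y=q\ge1.
\end{equation}
\end{example}

\begin{lemma}\label{pull}
Let $\pi:U\to\overline U$ be a surjection, and let $E$ be a tensor or polynomial brick for the pair $(\overline U,W)$. Replacing every $(x,y)\in E$ by $(x\pi,y)$, we get a brick of the same type for the pair $(U,W)$. Its space of relations is $\ker\pi\otimes L$.
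\end{lemma}

\begin{proof}
In both examples the maps $y$ have no common kernel. If $yx'=y'x\pi$ for all $(x,y)\in E$, then $x'$ vanishes on $\ker\pi$. This proves the first statement. By \eqref{rel}, all elements of $\ker\pi\otimes L$ are relations. When we pass from $\overline U$ to $U$, the number $\delta$ grows from $0$ to $(es-b)\dim\ker\pi$. Since $\dim L=es-b$, formula \eqref{defect} shows that there are no other relations.
\end{proof}

We call this brick the {\it pullback} of $E$ along $\pi$. The case $r=s=3$ requires two more bricks.

\begin{lemma}\label{three}
For $r=s=3$ there exist bricks of types $(5,3)$ and $(8,5)$.
\end{lemma}

\begin{proof}
Let $T$ be a finite set. Consider the algebra $\K^T$ of functions on $T$ with the form $\langle u,v\rangle=\sum_p u(p)v(p)$. Take subspaces $D,U\subset\K^T$ with $\dim U=3$, and vectors $w_p\in W=\K^3$ for $p\in T$. Let $B$ and $E$ be the orthogonal complements of $D$ and of the span $DU$ of all products. To $v\in E$ assign the maps
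$$x(u)=vu,\qquad y(\beta)=\sum_{p\in T}v(p)\beta(p)w_p.$$
In both cases below $v$ is determined by $x$, and we get a subspace $E\subset N(B)$ with $E\subset E^\perp$. By \eqref{defect}, it suffices to prove that $\dim\Rel(E)\le\delta(b,e)$.

An element $\kappa\in E\otimes U$ is a $U$-valued function on $T$. It lies in $K$ if and only if $\kappa(p)$ vanishes at $p$ for every $p$. By \eqref{rel}, a relation is a triple $\kappa_1,\kappa_2,\kappa_3\in K$ such that the function
$$F(p)=\sum_{j=1}^3 w_{p,j}\,\kappa_j(p)$$
belongs to $D\otimes U$; here $w_{p,j}$ are the coordinates of $w_p$. Since $F(p)$ vanishes at $p$, the tensor $F$ lies in the kernel of the multiplication $D\otimes U\to DU$.
\smallskip

a) Let $T$ be a disjoint union of three pairs $T_1,T_2,T_3$, and let $w_p$ be the $j$-th basis vector for $p\in T_j$. Let $D$ consist of the constants and let $U$ be general. Then $(b,e)=(5,3)$ and $\delta=0$. A nonzero function in $U$ or in $E$ has at most two zeros, so $vu\ne0$ for nonzero $v\in E$, $u\in U$. For any relation we have $F=0$, so $\kappa_j$ vanishes on $T_j$. The functions in $E$ vanishing on $T_j$ form a line. Hence $\kappa_j=v\otimes u$ with $vu=0$, that is, $\kappa_j=0$.
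\smallskip

b) Let $T$ be a subset of the plane with coordinates $f,g$, consisting of the origin $o$ and three general triples of points $T_1,T_2,T_3$. Define $w_p$ for $p\in T_j$ as before and put $w_o=(1,1,1)$. Let $D$ be spanned by $1,f$ and $U$ by $1,f,g$. Then $DU$ has the basis $1,f,f^2,g,fg$. So $(b,e)=(8,5)$, $\delta=2$, and the kernel of $D\otimes U\to DU$ is a line. It remains to show that the relations with $F=0$ form a space of dimension at most $1$.

An element $v_1\otimes1+v_2\otimes f+v_3\otimes g$ of $K$ is given by $v_2,v_3\in E$ such that $-v_1=fv_2+gv_3\in E$. The last condition means that
$$\langle v_3,g^2\rangle=0,\qquad\langle v_2,f^3\rangle=-\langle v_3,f^2g\rangle,\qquad\langle v_2,f^2g\rangle=-\langle v_3,fg^2\rangle.$$
Suppose that this element vanishes on $T_3$, i.e.\ it is supported on seven points. The function $v_3$ is orthogonal to all polynomials of degree at most $2$, and no six of our points lie on a conic. So $v_3$ is determined by the value $v_3(o)$, which is arbitrary. The seven functions $1,f,f^2,f^3,g,fg,f^2g$ are independent on the seven points, so $v_3$ determines a unique $v_2$. Thus such elements of $K$ form a line. The same is true for $T_1$ and $T_2$.

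The ratio $\rho(T_1,T_2)=v_2(o)/v_3(o)$ is a symmetric rational function of two triples of points. The transformation $(f,g)\mapsto(f,g+tf)$ of the points does not change $U$ and $E$, and replaces $v_2$ by $v_2-tv_3$. So $\rho$ is not constant. By symmetry it depends on each argument, and $\rho(T_1,T_2)\ne\rho(T_1,T_3)$.

If $F=0$, then each $\kappa_j$ vanishes on $T_j$, which leaves a three-dimensional space of triples. Moreover, $\kappa_1(o)+\kappa_2(o)+\kappa_3(o)=0$. By the previous paragraph this imposes at least two independent conditions.
\end{proof}

\section{Deformations of bricks}

By \eqref{defect}, a brick of type $(b,e)$ can exist only if $\delta(b,e)\ge0$. For a given $b$ the least such $e$ is characterized by the inequalities $0\le\delta(b,e)\le rs$. We show that this value is attained in the range that we need.

\begin{prop}\label{deform}
Let $0\le\delta(b,e)\le rs$. A brick of type $(b,e)$ exists in each of the following cases:
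\begin{enumerate}
\item[(I)] $s=r+1$, $r\ge2$, $e\ge r(2r+1)$;
\item[(II)] $s=r$, $r\ge4$, $e\ge2r(r-1)$.
\end{enumerate}
\end{prop}

The proof occupies the rest of this section. We begin with a brick that has the right $e$ but a smaller $b$.

If $e$ is odd in case (I), it is enough to construct a brick of type $(b-rs-1,e-r-s)$ and add a tensor brick. This does not change $\delta$. So in case (I) we may assume that $e=2m$ with $2m\ge(r-1)(2r+1)$, which implies $m\ge2r-1$. In case (II) write $e=2m$ or $e=2m+2r-1$; then $m\ge(r-1)^2$.

Put $a=1$ in case (I) and $a=2$ in case (II). For $i=1,\ldots,m$ take a surjection $\pi_i:U\to S_{s-3}$. Its kernel $U_i$ has dimension $a$. Let $E_i\subset N(B_i)$ be the pullback of the polynomial brick along $\pi_i$. If $e$ is odd, fix also a line $U_0\subset U$ and let $E_0\subset N(B_0)$ be the pullback of the tensor brick along $U\to U/U_0$. If $e$ is even, let $U_0$, $B_0$, $E_0$ be zero. Put
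$$B=\bigoplus_{i=0}^mB_i,\qquad E=\bigoplus_{i=0}^mE_i.$$
Then $E$ is a brick of dimension $e$. By Lemma~\ref{pull} we have $\Rel(E)=\bigoplus U_i\otimes L_i$, where $L_i$ is the space $L$ of the brick $E_i$. The dimension $\Delta=\delta(\dim B,e)$ of $\Rel(E)$ equals $am(s+1)$ for even $e$ and $am(s+1)+r^2-1$ for odd $e$. In all cases $\Delta\ge rs\ge\delta(b,e)$. So the integer $c=b-\dim B$ satisfies
\begin{equation}\label{c}
0\le c(r+s)=\Delta-\delta(b,e)\le\Delta.
\end{equation}
We have to enlarge $B$ by a space $C$ of dimension $c$.

\begin{lemma}\label{general}
One can choose the surjections $\pi_i$ and a linear map $\varphi:E\to N(C)$ with $\varphi(E_0)\subset\Hom(U,C)$ in such a way that
\begin{enumerate}
\item $U_i\cap U_j=0$ for $i\ne j$;
\item for every nonzero $z\in N(C)$ the element $\omega(z,\varphi(\cdot))\in\Hom(E,Z)$ does not lie in the image of $\theta:N(B)\to\Hom(E,Z)$.
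\end{enumerate}
\end{lemma}

\begin{proof}
If the statement holds for $C$, then it holds for any direct summand $C'$ of $C$: compose $\varphi$ with the projection to $N(C')$. So by \eqref{c} we may assume in this proof that $c=\lfloor\Delta/(r+s)\rfloor$. We claim that
\begin{equation}\label{room}
am\ge c+r-1,\qquad\text{and in case (II) also }\ c\ge2r.
\end{equation}
In case (I) the integer $m-c$ satisfies
$$m-c\ge\frac{m(r-1)}{2r+1}\ge\frac{(2r-1)(r-1)}{2r+1}>r-2.$$
In case (II) we have $m\le c\le m+m/r+r/2$. Hence $c\ge(r-1)^2\ge2r$ and $2m-c\ge\frac34(r-1)^2-\frac r2\ge r-1$. This proves \eqref{room}.

The collections $(\pi_1,\ldots,\pi_m,\varphi)$ form an irreducible variety $\Pi$. Since $2a\le r$, condition (1) defines a nonempty open subset of $\Pi$. Call a point of $\Pi$ {\it bad for $z$} if $\Rel(E)$ annihilates $\omega(z,\varphi(\cdot))$. Let $z=(x,y)\ne0$, where $x$ has rank $p$ and $y$ has rank $q$. The elements $z$ with given $p,q$ form a variety of dimension
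$$n_{p,q}=p(c+r-p)+q(c+s-q)=c(r+s)-(c-p)(r-p)-(c-q)(s-q).$$
It suffices to show that the points bad for $z$ have codimension at least $n_{p,q}$ in $\Pi$. Indeed, then the pairs formed by a nonzero $z$ and a point bad for it make up a variety of dimension at most $\dim\Pi$. Its nonempty fibres over $\Pi$ have positive dimension, because $z$ can be rescaled. So its image in $\Pi$ is not dense.

Fix $z$ and put $Y=\im y$. A relation $\lambda\in\Rel(E_i)$ gives a linear condition on $\varphi_i=\varphi|_{E_i}$. If $\varphi_i(v)=(x',y')$, then $\omega(z,\varphi_i(v))=yx'-y'x$. So the part of this condition involving $x'$ is trivial if and only if $\lambda\in E_i\otimes U\otimes Y^\circ$, and the part involving $y'$ is trivial if and only if $\lambda\in E_i\otimes\ker x\otimes W^*$. The conditions for different $i$ involve different factors of $\Pi$, so their codimensions add up.

If $E_0\ne0$, then by \eqref{Ltensor} the factor $\varphi_0$ contributes at least $r^2-1-r(r-q)$.

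Let $i\ge1$ and $t=\dim(U_i\cap\ker x)$. The surjections $\pi_i$ with given $t$, if there are any, form a subset of codimension $t(p-a+t)$. Put $l=s+1$ if $q=0$ and $l=s-q$ otherwise. By \eqref{Lpoly}, for such $\pi_i$ we have at least $a(s+1)-tl$ independent conditions on $\varphi_i$. So the bad pairs $(\pi_i,\varphi_i)$ with given $t$ have codimension at least
$$a(s+1)-tl+t(p-a+t).$$
Put $\sigma=p$ if $q=0$ and $\sigma=p+q+1$ otherwise. The last expression equals $a(s+1)$ for $t=0$, equals $a\sigma$ for $t=a$, and equals $s+\sigma$ for $a=2$, $t=1$.
\smallskip

(I) The total codimension is at least $m\min(s+1,\sigma)$. We have $m(s+1)=\Delta\ge c(r+s)\ge n_{p,q}$. Further, by \eqref{room},
$$n_{p,q}\le(p+q)(c+r-1)+q(2-q)\le\sigma(c+r-1)\le m\sigma.$$

(II) Every $i\ge1$ contributes at least $2\min(r+1,p+q)$. For $t=1$ this holds because $s+\sigma$ equals $(r+1)+(p+q)$ if $q\ge1$, and equals $r+p\ge2p$ if $q=0$. If $p+q\le r+1$, then by \eqref{room} the total codimension is at least
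$$2m(p+q)\ge(p+q)(c+r-1)\ge n_{p,q}.$$
If $p+q>r+1$, then it is at least
$$\Delta-r(r-q)\ge2rc-(c-q)(r-q)\ge n_{p,q},$$
since $c-q\ge r$ by \eqref{room}.
\end{proof}

Fix $\pi_i$ and $\varphi$ as in Lemma~\ref{general}. The form $\omega$ need not vanish on the graph of $\varphi$. The next lemma corrects this.

\begin{lemma}\label{lift}
There is a formal series $\psi=\sum_{j\ge2}\eps^j\psi^{(j)}$ with coefficients in $\Hom(E,N(B))$ such that $\omega$ vanishes on the image of the map
$$\iota(v)=\bigl(v+\psi(v),\ \eps\varphi(v)\bigr)\in\bigl(N(B)\oplus N(C)\bigr)[[\eps]].$$
\end{lemma}

\begin{proof}
Let $\Psi$ be the space of linear maps $E\to N(B)$ sending $E_0$ into $\bigoplus_{j\ge1}\Hom(B_j,W)$. Let $\Omega$ be the space of alternating maps $E\times E\to Z$ that vanish on $E_0\times E_0$. Define $\partial:\Psi\to\Omega$ by
$$\partial\psi(v,v')=\omega(\psi v,v')+\omega(v,\psi v').$$
We have to solve the equation
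$$\partial\psi(v,v')=-\omega(\psi v,\psi v')-\eps^2\omega(\varphi v,\varphi v').$$
If the coefficients of $\psi$ lie in $\Psi$, then the coefficients of the right side lie in $\Omega$, since $\omega$ vanishes on $\Hom(B,W)$ and on $\Hom(U,C)$. The coefficient of $\eps^j$ on the right involves only $\psi^{(i)}$ with $i<j$. So the equation can be solved term by term once we know that $\partial$ is surjective.

Let $\psi_{ij}:E_i\to N(B_j)$ be the components of an element $\psi\in\Psi$. The restriction of $\partial\psi$ to $E_i\times E_j$ depends only on $\psi_{ij}$ and $\psi_{ji}$. Hence we may treat each pair $i\le j$ with $j\ge1$ separately. Let $\nu$ be a linear function on the corresponding summand of $\Omega$ that vanishes on the image of $\partial$. There are three cases.
\smallskip

a) Let $1\le i<j$, so that $\nu\in E_i\otimes E_j\otimes U\otimes W^*$. Varying $\psi_{ji}$, we get $\nu\in\Rel(E_i)\otimes E_j$. Varying $\psi_{ij}$, we get $\nu\in E_i\otimes\Rel(E_j)$. Hence $\nu\in E_i\otimes E_j\otimes(U_i\cap U_j)\otimes W^*=0$.
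\smallskip

b) Let $0=i<j$ and $E_0\ne0$. Varying $\psi_{j0}$, we get $\nu\in E_0\otimes E_j\otimes U_0\otimes W^*$. Varying $\psi_{0j}:E_0\to\Hom(B_j,W)$, we see that $\nu$ is killed by the map $E_j\otimes U_0\to B_j$. This map is multiplication of $S_1$ by a nonzero polynomial, since the line $U_0$ is not contained in $U_j$. So it is injective and $\nu=0$.
\smallskip

c) Let $i=j\ge1$. The space $E_j$ has the basis $1,X$, and $\nu=(1\wedge X)\otimes\lambda$ with $\lambda\in U\otimes W^*$. Varying $\psi_{jj}$, we see that both $1\otimes\lambda$ and $X\otimes\lambda$ lie in $U\otimes L_j$. This means that $\lambda$, regarded as a map $W\to U$, vanishes on $S_{s-2}$ and on $XS_{s-2}$. Hence $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{deform}]
Let $E'$ be the subspace of $N(B\oplus C)$ spanned over the field $\K((\eps))$ by $\iota(E)$. The composition of $\iota$ with the projection to $\Hom(U,B\oplus C)$ is injective modulo $\eps$. So $\dim E'=e$ and $E'$ projects injectively to $\Hom(U,B\oplus C)$. By Lemma~\ref{lift}, $E'\subset E'^\perp$.

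Choose a complement $N'$ to $E$ in $N(B)$ and consider the map $N'\oplus N(C)\to\Hom(E,Z)[[\eps]]$ which sends $(z',z)$ to
$$v\mapsto\omega\bigl((z',\eps^{-1}z),\iota(v)\bigr)=\omega(z',v+\psi v)+\omega(z,\varphi v).$$
Modulo $\eps$ it sends $(z',z)$ to $\theta(z')+\omega(z,\varphi(\cdot))$. This map is injective, because $\ker\theta=E$ and condition (2) of Lemma~\ref{general} holds. Thus $E'^\perp$ meets a subspace of codimension $e$ only in zero, and $E'^\perp=E'$.

We have obtained a brick of type $(b,e)$ over $\K((\eps))$. The bases of bricks of this type form a locally closed subset of $N(B\oplus C)^e$ defined over $\K$. It has a point over an extension of $\K$, so by the Nullstellensatz it has a point over $\K$.
\end{proof}

\section{The main theorem}

\begin{theorem}\label{main}
Let $\K$ be an algebraically closed field. For every $n\ge1$ the least dimension of a maximal commutative subalgebra of $\Mat_n(\K)$ is
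$$d(n)=\lceil G(n)\rceil=\min_{r,s\ge1}\left\lceil\frac{(r+s)n+(r^2-1)(s^2-1)}{rs+1}\right\rceil.$$
It is attained by a local algebra with $\m^3=0$. The least dimension of a maximal commutative unipotent subgroup of $\SL(n)$ is $d(n)-1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{envelope} the two expressions agree, and by Corollary~\ref{lower} they bound $d(n)$ from below. If $n\le9$, the bound is $n$. It is attained by the regular representation of the local algebra of dimension $n$ with $\m^2=0$.

Let $n\ge9$. Take $r,s,b$ as in Lemma~\ref{envelope} and put $e=\lceil b(r+s)/(rs+1)\rceil$. By \eqref{form1} we have $\lceil G(n)\rceil=rs+1+e$. So by Lemma~\ref{algebra} it suffices to find a brick of type $(b,e)$. If $(r,s)$ is neither $(2,2)$ nor $(3,3)$, then \eqref{range} shows that Proposition~\ref{deform} applies. In the two remaining cases write $b=5m+j$ with $0\le j\le4$; here $m\ge1$ by \eqref{range}.

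If $r=s=2$, then $e=4m+j$. Take the sum of $m$ tensor bricks and $j$ unit bricks.

If $r=s=3$, then $e=3m+\lceil3j/5\rceil$, and we use Lemma~\ref{three}. For $j\le2$ take $m$ bricks of type $(5,3)$ and $j$ unit bricks. For $j\ge3$ take $m-1$ bricks of type $(5,3)$, one brick of type $(8,5)$, and $j-3$ unit bricks.

Since the minimum is attained by a local algebra, the last statement follows from Lemma~\ref{groups}.
\end{proof}

Here are some values of $d(n)$:
$$\begin{tabular}{c|ccccccccc}
\hline
$n$&13&14&19&23&26&36&50&100&1000\\
\hline
$d(n)$&13&13&17&20&22&28&37&60&296\\
\hline
\end{tabular}$$

\begin{cor}
We have $d(n)=n$ if and only if $n\le13$. As $n$ grows, $d(n)=3n^{2/3}+O(1)$.
\end{cor}

\begin{proof}
The slopes of $G$ do not exceed $1$, so $n-G(n)$ is nondecreasing. It equals $(n-9)/5$ for $9\le n\le19$, and this gives the first statement. If $t$ is the mean of $t_1,t_2,t_3$, then the point \eqref{points} has the form $(t^3+O(t),\,3t^2+O(1))$. So $G(n)-3n^{2/3}$ is bounded at the marked points. The distance between neighbouring points is $O(t^2)$, and the second derivative of $n^{2/3}$ between them is $O(t^{-4})$. Hence this difference is bounded everywhere.
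\end{proof}

\section{Actions on the projective space and on the quadric}

From now on $\K=\C$. The question of \cite[Section~6]{Sh} is whether a maximal commutative unipotent subgroup of dimension $n-1$ in $\SL(n)$ can fail to have an open orbit on $\P^{n-1}$. Duality gives simple examples for every $n\ge3$: take the local algebra $A$ of dimension $n$ with $\m^2=0$ and let it act on $A^*$, so that $r=n-1$ and $s=1$. The next statement tells when there are examples of a different nature.

\begin{prop}
The group $\SL(n)$ contains a maximal commutative unipotent subgroup of dimension $n-1$ with no open orbit on $\P^{n-1}$ and no open orbit on the dual projective space if and only if $n\ge9$.
\end{prop}

\begin{proof}
By Lemma~\ref{groups}, we are looking for a local maximal commutative algebra $A$ of dimension $n$ with $r,s\ge2$. If $n\le8$ and $r,s\ge 2$, then Theorem~\ref{ineq} and formula \eqref{form2} give $\dim A>n$. If $n\ge9$, take $\dim U=\dim W=2$ and apply Lemma~\ref{algebra} to the sum of one tensor brick and $n-9$ unit bricks. The resulting algebra has dimension $n$, and $\m V\subset B\oplus W$, $W\subset\Soc V$.
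\end{proof}

Finally, consider the group $\SO(n)$, which acts on a nondegenerate quadric in $\P^{n-1}$. No lower bound of order $n^{2/3}$ holds for this group.

\begin{prop}
For $n\ge11$ the group $\SO(n)$ contains a maximal commutative unipotent subgroup of dimension less than $\sqrt{8n}$.
\end{prop}

\begin{proof}
Let $e$ be the least positive integer with $n\le(e+1)(e+4)/2$. Then $e\ge3$ and $n>e(e+3)/2$. Together with $n\ge 11$ this shows that $2e<\sqrt{8n}$ and that $h=n-2e-2$ satisfies $e\le h\le e(e+1)/2$. Let $F$ be the sum of the fourth powers of $h$ general linear forms in $e$ variables. These forms span all linear forms, and their squares, as well as their cubes, are linearly independent. Let $R$ be the quotient of the algebra of differential operators with constant coefficients by the annihilator of $F$. Its graded components $R_0,\ldots,R_4$ have dimensions $1,e,h,e,1$, so $\dim R=n$.

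Let $u\mapsto\bar u$ be the automorphism of $R$ equal to $(-1)^j$ on $R_j$. The bilinear form $(u,v)\mapsto(\bar uvF)(0)$ is symmetric and nondegenerate. Multiplication by $u$ is adjoint to multiplication by $\bar u$. Hence $R\cap\so(R)=R_1\oplus R_3$. An operator commuting with $R_1$ commutes with $R$, so it is multiplication by an element of $R$. Thus the commutative Lie algebra $R_1\oplus R_3$ consists of nilpotent operators and coincides with its centralizer in $\so(R)$. The subgroup $\exp(R_1\oplus R_3)$ has dimension $2e$ and is the required one.
\end{proof}

We do not know whether $\sqrt n$ is the true order of the minimum for $\SO(n)$.

\end{document}
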